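# The minimax price of incentivized exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax Bayesian regret of Bayesian incentive-compatible (BIC) bandit algorithms for arbitrary correlated priors. Over priors for which all $K\ge3$ arms can be sampled once within $\tau$ BIC rounds, it is $\Theta(\min\{\tau,T\}+\sqrt{KT\log T})$ for $T\ge K^2$. The factor $\sqrt{\log T}$ is necessary even when all arms have the same prior mean. We also answer a question of Sellke and Slivkins. For independent Beta or truncated Gaussian priors of variance at least $\sigma^2$, every arm can be sampled with regret polynomial in $K$ and $1/\sigma$, although this can require exponentially many rounds.

## 1. Problem and results

A vector $\mu\in[0,1]^K$, with $K\ge2$, is drawn from a commonly known prior $\mathcal P$. In round $t$ a planner recommends an arm $A_t$ and observes a Bernoulli$(\mu_{A_t})$ reward. The algorithm is **BIC** if

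$$\mathbb E\big[(\mu_j-\mu_i)\mathbf 1\{A_t=j\}\big]\ge0\qquad\text{for all }t,i,j.\tag{1}$$

Its Bayesian regret is $R(T)=\mathbb E\sum_{t\le T}(\mu^*-\mu_{A_t})$, where $\mu^*=\max_j\mu_j$. The **sample complexity** $\tau(\mathcal P)$ is the least $t$ such that some BIC algorithm almost surely pulls every arm within $t$ rounds. Throughout, $C$ denotes absolute constants and $\log$ is the natural logarithm.

### Previous results

Without (1), the minimax regret is $\Theta(\sqrt{KT})$. The incentive constraint was introduced in [2].

- Mansour, Slivkins and Syrgkanis [3] obtain regret $C_{\mathcal P}\sqrt T$ for a class of correlated priors, and $c_{\mathcal P}+O(\sqrt{KT\log T})$ for independent priors. Both constants can be exponential in $K$.
- Sellke and Slivkins [4] treat independent priors. Thompson sampling is BIC after a prior-dependent warm start, and needs none if all prior means are equal. For Beta and truncated Gaussian priors, their additive loss is exponential in $\mathrm{poly}(1/\sigma)$, as is the worst-case sample complexity.
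- Warm-start theorems extend to two correlated arms [5] and to general correlated priors [6]. The required data depend on further prior parameters, such as expected gaps and probabilities of being optimal.
- Structured linear models are treated in [7, 8]. Approximate incentives with uncertain arrival times are treated in [9].

Sellke and Slivkins pose the problem of characterizing the optimal price of incentives, and leave correlated priors open. They also ask whether the Bayesian regret of sampling each arm once can be polynomial in $1/\sigma$. To my knowledge, both problems have remained open.

### New results

Call a random vector $x\in\mathbb R_+^K$ **obedient** if $\mathbb E[x_j(\mu_j-\mu_i)]\ge0$ for all $i,j$. This property depends only on $\mathbb E[x\mid\mu]$, and is preserved by nonnegative linear combinations.

A **$(T_0,\rho)$-start** is a $T_0$-round BIC algorithm that outputs an obedient probability vector $p$ with $\min_jp_j\ge\rho>0$ almost surely. If $\tau=\tau(\mathcal P)$ is finite, the empirical frequencies of an optimal sampling algorithm give a $(\tau,1/\tau)$-start.

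**Theorem 1.** For every prior with a $(T_0,\rho)$-start, there is a BIC algorithm such that, for all $T\ge K$,
$$R(T)\le T_0+C\sqrt{KT\log(T/\rho)}.$$
In particular, $R(T)\le\min\{\tau(\mathcal P),T\}+C\sqrt{KT\log T}$ is achievable for every prior.

**Theorem 2.**

(a) For $T>K\ge3$ there is a prior with all prior means equal, and hence $\tau(\mathcal P)=K$, on which every BIC algorithm has
$$R(T)\ge\tfrac1{250}\sqrt{(K-2)\,T\log(T/K)}.$$

(b) For every $n\ge1$ there is a prior with $\tau(\mathcal P)\le C(n+K)$ on which every BIC algorithm has $R(T)\ge\min\{n,T\}/10$.

**Corollary.** For $K\ge3$, $\tau\ge K$ and $T\ge K^2$,
$$\sup_{\mathcal P:\ \tau(\mathcal P)\le\tau}\ \inf_{\text{BIC}}\ R(T)=\Theta\Big(\min\{\tau,T\}+\sqrt{KT\log T}\Big).$$

Indeed, (a) gives the second term, which dominates if $\tau=O(K)$. Otherwise (b), with $n$ proportional to $\tau$, gives the first. Part (a) also rules out any bound $f(K,\tau)\sqrt T$, so the price of incentives is not an additive function of $K$ and $\tau$.

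For $M\ge2$, call a distribution on $[0,1]$ **$M$-regular** if it has density at most $M$ and gives mass at least $x^M$ to both $[0,x]$ and $[1-x,1]$ for all $x\le1/2$.

**Theorem 3.** For independent $M$-regular priors there is a BIC algorithm with $R(T)\le C(KM\log T)^4$ for all $T\ge2$. It almost surely pulls every arm by a deterministic time $T^*$, and $R(T^*)\le C(KM)^8$.

One may take $M=O(\sigma^{-2})$ if each prior has variance at least $\sigma^2$ and is either Beta$(a,b)$ with $a,b\ge1$, or a Gaussian centred in $[0,1]$ and conditioned on $[0,1]$.

The algorithms use the prior, and I make no claim of computational efficiency. As usual for minimax bounds, the prior in Theorem 2(a) depends on $T$.

### Ideas and credit

The starting point is the portfolio idea of *Fiduciary Bandits* [1]. An unacceptable exploratory pull becomes acceptable inside a lottery whose other components pay for it, so one foothold can finance all further exploration. Here each step of a learning algorithm is paid for by **replaying the other steps of a recorded run**. This doubles the probability of holding a record, building on hidden exploration [2, 3] and exponential growth [4].

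We then need a learner that is exactly obedient on average over time. We construct an index policy whose expected pull counts form a subgradient of a convex function, and run it on the multiset of arms maximizing that function in expectation. Convex potentials for incentives go back to Rochet [10], and running-minimum indices to Weber [11]. The bonus is scaled as in MOSS [12], and the exact simulation from coins is in the spirit of [13].

## 2. Replay portfolios

Let $\mathcal F_t$ be the planner's information in round $t$, including its coin tosses. Let $G_t$ be the greedy arm, which maximizes $\mathbb E[\mu_j\mid\mathcal F_t]$.

Whenever a schedule below prescribes no recommendation, the planner recommends $G_t$. For every $E\in\mathcal F_t$, the vector $(\mathbf 1_E\mathbf 1\{G_t=j\})_j$ is obedient. Thus it suffices to check obedience of the prescribed recommendations.

Greedy recommendations cost at most $g_t=\mathbb E[\mu^*-\mu_{G_t}]$ in round $t$. This quantity is nonincreasing in $t$, and is at most $\mathbb E[\mu^*-\mu_J]$ for every $\mathcal F_t$-measurable arm $J$.

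A **routine of length $N$** is a randomized procedure that makes at most $N$ pulls, uses only its own observations, and outputs a guess $J$. Its **transcript** consists of its sequence of arms and its guess. Let $x_j(\mu)$ be its expected number of pulls of $j$ given $\mu$.

- The routine is **obedient** if $x(\mu)$ is.
- Its **cost** is $\mathbb E\sum_jx_j(\mu)(\mu^*-\mu_j)$, and its **error** is $\mathbb E[\mu^*-\mu_J]$.
- It has **size** $D$ if there is a fixed list of $D$ arms, with repetitions allowed, such that one fresh reward per entry suffices to simulate a transcript with the correct law given $\mu$.

**Lemma 4.** Suppose a $(T_0,\rho)$-start has been run. Take an obedient routine of length $N$, size $D$ and cost $c$, and an integer $L\ge1$ with $\eta:=2^{-L}/\rho\le1$. From any fixed later round, one can run an *epoch* of $D+2NL$ BIC rounds, after which the planner holds a transcript with the correct law given $\mu$. The epoch has regret at most
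$$D\eta+2c+(D+2NL)g,$$
where $g$ is the value of $g_t$ when it begins.

*Proof.* Privately draw an independent level $\ell\in\{0,\dots,L\}$, with $\Pr[\ell=0]=2^{-L}$ and $\Pr[\ell=k]=w_k:=2^{k-1-L}$ for $k\ge1$. Note that $\Pr[\ell<k]=w_k$ too.

*Seeding.* Spend one round on each entry $a$ of the list. If $\ell=0$, recommend $a$. Otherwise recommend each arm $j$ with probability
$$\frac{\eta p_j-2^{-L}\mathbf 1\{j=a\}}{1-2^{-L}}.$$
These numbers are nonnegative and sum to at most one. Averaged over $\ell$, the prescribed recommendation is $\eta p$, which is obedient and costs at most $\eta$. After these $D$ rounds, if $\ell=0$, simulate and store a transcript.

*Generations $k=1,\dots,L$.* Each lasts $2N$ rounds, numbered $u=1,\dots,2N$. Inductively, on $\{\ell<k\}$ the planner holds a transcript with the correct law given $(\mu,\ell)$. Put
$$W_u=\{s\in[N]:0\le u-s\le N-1\}.$$

- If $\ell=k$, draw $d$ uniformly from $\{0,\dots,N-1\}$. Run the routine afresh, performing step $s$ in round $d+s$, and store its transcript.
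- If $\ell<k$, in each round $u$ draw $s$ uniformly from $[N]$. If $s\notin W_u$ and the stored transcript has an $s$-th pull, recommend that arm.

Let $x^s(\mu)$ be the vector of probabilities of the routine's $s$-th pull. Given $\mu$, the prescribed recommendation in round $u$ has expectation
$$\frac{w_k}N\sum_{s\in W_u}x^s(\mu)+\frac{w_k}N\sum_{s\notin W_u}x^s(\mu)=\frac{w_k}N\,x(\mu).$$
This is obedient. Its total cost over all generations is $\sum_k2w_kc\le2c$. Greedy recommendations add at most $g$ per round. ∎

## 3. An obedient routine for every prior

**Proposition 5.** There is an absolute power of two $n_0\ge64$ with the following property. For every prior and every power of two $n\ge n_0$, there is an obedient routine of length $4Kn$, size at most $4Kn\log(3K)$, cost at most $CK\sqrt n$, and error at most $C/\sqrt n$.

Put $N=Kn$, and let $m$ be the least power of two with $m\ge n\log(3K)$. Then $n\le m\le2n\log(3K)\le2N$. We first work with $K$ abstract **slots** having fixed Bernoulli means $\nu\in[0,1]^K$. Arms are assigned to slots in §3.4.

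### 3.1 An index policy with a convex potential

Let $\operatorname{clip}$ denote projection onto $[-1,2]$. Given a reward $X\sim\mathrm{Bernoulli}(\nu_j)$, set $Y=3X-1$ with probability $1/4$, and otherwise draw $Y$ uniformly from $(-1,2)$. Then
$$Y\overset d=\operatorname{clip}(\nu_j+U),\qquad U\sim\mathrm{Unif}[-2,2].$$
Both sides have mass $\nu_j/4$ at $2$, mass $(1-\nu_j)/4$ at $-1$, and density $1/4$ in between. In the analysis we may therefore write $Y_{j,s}=\operatorname{clip}(\nu_j+U_{j,s})$ with independent uniforms $U_{j,s}$.

The **checkpoints** are $r=1,2,4,\dots,m$. Define
$$\beta_r=n^{1/4}r^{-3/4},\qquad k_r=\lceil r(1/2-\beta_r)\rceil.$$
Let $Q_{j,r}$ be the $k_r$-th largest of $U_{j,1},\dots,U_{j,r}$, or $2$ if $k_r\le0$. To each **item** $(j,s)\in[K]\times[N]$ assign the value
$$v_{j,s}=\nu_j+Z_{j,s},\qquad Z_{j,s}=\min\big(\{2\}\cup\{Q_{j,r}:r<s\text{ a checkpoint}\}\big).$$

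Values are nonincreasing in $s$, and the law of $Z$ does not depend on $\nu$. Clipping commutes with minima and order statistics. Hence $\operatorname{clip}(v_{j,s})$ is computable from the first $\min\{s-1,m\}$ observations $Y$ of slot $j$.

The **ideal run** repeatedly finds the slot whose next item has the largest clipped value, breaking ties toward the smallest index. It takes that item and pulls that slot if either

- the clipped value is $2$, or
- the clipped value exceeds $-1$ and fewer than $N$ pulls have been made.

Otherwise, or if no item remains, it stops. Let $B$ be the set of items taken, and let $y_j(\nu)$ be the expected number of pulls of slot $j$.

Put $f(k)=(N-k)_++2(k-N)_+$. The increments of $f$ are $-1$ up to $N$ and $2$ afterwards. The set $B$ consists of the $|B|$ largest items. In decreasing order of value, each item in $B$ is at least the corresponding increment of $f$, and each other item is at most its increment. Thus $B$ attains the maximum in
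$$\Psi(\nu):=\mathbb E\max_{B'\subseteq[K]\times[N]}\Big[\sum_{(j,s)\in B'}(\nu_j+Z_{j,s})-f(|B'|)\Big].$$
Using the same set $B$ at another vector $\nu'$ gives
$$\Psi(\nu')\ge\Psi(\nu)+\langle y(\nu),\nu'-\nu\rangle.\tag{2}$$

### 3.2 Estimates for the potential

**Lemma 6.** For all $\nu\in[0,1]^K$ and $\theta\in[0,1]$,
$$\Psi(\nu)\ge N\max_j\nu_j-CK\sqrt n,\tag{3}$$
$$\Psi(\nu)\le N\theta+CK\sqrt n-\sum_jy_j(\nu)(\theta-\nu_j)-\mathbb E(N-|B|)_+.\tag{4}$$

*Proof.* Drop the slot index. For $z\in[-2,2)$, we have $Q_r>z$ exactly when at least $r(1/2-\beta_r)$ of the first $r$ uniforms exceed $z$. Each does so with probability $1/2-z/4$. Hoeffding's inequality gives, for $x\ge0$,
$$\Pr[Q_r\le-x]\le e^{-2\sqrt{n/r}}e^{-rx^2/8},\qquad \Pr[Q_r>4\beta_r+x]\le e^{-rx^2/8}.$$

Integrating the first bound and summing over powers of two,
$$\mathbb E(-Z_N)_+\le\sum_r\sqrt{2\pi/r}\;e^{-2\sqrt{n/r}}\le C/\sqrt n.$$
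Taking $B'$ to be all $N$ items of a best slot proves (3).

Set $\varepsilon=8/\sqrt n\le1$. For $r\ge n$ we have $4\beta_r\le\varepsilon/2$. Integrating the second bound therefore gives
$$\mathbb E(Q_r-\varepsilon)_+\le\begin{cases}4\beta_r+\sqrt{2\pi/r},&r<n,\\ \sqrt{2\pi/r}\;e^{-2r/n},&r\ge n.\end{cases}$$
Now $Z_s\le Q_r$ for $r<s\le2r$, and $Z_s\le Q_m$ for $s>m$. Using $e^{-2m/n}\le1/K$, we obtain
$$\sum_{s\le N}\mathbb E(Z_s-\varepsilon)_+\le2+\sum_{r<n}\big(4(nr)^{1/4}+\sqrt{2\pi r}\big)+\sum_{r\ge n}\sqrt{2\pi r}\,e^{-2r/n}+\frac NK\sqrt{\frac{2\pi}m}\le C\sqrt n.$$

Finally,
$$v_{j,s}\le(\theta+\varepsilon)-(\theta-\nu_j)+(Z_{j,s}-\varepsilon)_+.$$
Since $0\le\theta+\varepsilon\le2$, every $k\ge0$ satisfies $k(\theta+\varepsilon)-f(k)\le N(\theta+\varepsilon)-(N-k)_+$. Summing over $B$ and taking expectations proves (4). ∎

### 3.3 Bounding the length without losing exactness

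The ideal run may exceed $N$ pulls, and simply truncating it would not preserve (2). We restore the lost pulls in expectation.

**Lemma 7.** There is a procedure making at most $4N$ pulls whose expected pull counts are exactly $y_j(\nu)+\kappa$, where $\kappa=m/(K\sqrt n)$. It begins with the ideal run truncated at $N$ pulls, and uses at most $2m$ rewards from each slot.

*Proof.* Let $H_j$ count the items of slot $j$ with clipped value $2$. The ideal run begins with $H_1$ pulls of slot 1, then $H_2$ pulls of slot 2, and so on. Only these pulls can be lost by truncation.

Put $P_j=\min\{N,\sum_{i<j}H_i\}$. The number of lost pulls of slot $j$ is exactly $(H_j-N+P_j)_+$. The truncated run determines $P_j$, and $P_j$ is independent of $H_j$.

We claim that for every fixed reward string $X\in\{0,1\}^m$ of slot $j$,
$$\mathbb E[H_j\mid X]\le\sqrt n.\tag{5}$$
The expectation is only over our own randomization in forming the $Y$'s.

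Let $s>32n^{1/3}$, and let $r$ be the largest checkpoint below $s$. Then $r\ge\min\{s/2,m\}\ge16n^{1/3}$, so $\beta_r\le1/8$. If item $s$ has clipped value $2$, at least $3r/8$ of the first $r$ observations equal $2$. Each such observation requires our probability-$1/4$ coin to succeed. Whatever $X$ is, this has probability at most $e^{-r/32}$. Hence
$$\mathbb E[H_j\mid X]\le32n^{1/3}+\sum_{s\ge1}e^{-s/64}+Ne^{-m/32}\le32n^{1/3}+64+n3^{-n/32}.$$
This proves (5) when $n_0$ is large enough.

After the truncated run, stop with probability $1-1/\sqrt n$. Otherwise choose a uniform slot $j$ and pull it $m$ times, obtaining a fresh string $X'$. Compute
$$h=\mathbb E\big[(H'_j-N+P_j)_+\mid X',P_j\big],$$
where $H_j'$ is formed from $X'$ as $H_j$ is from $X$. This does not require knowing $\nu$, and $h\le\sqrt n$ by (5). Pull slot $j$ a further $K\sqrt n\,h\le N$ times, rounding randomly to a neighbouring integer so as to preserve the mean.

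Slot $j$ is chosen with probability $1/(K\sqrt n)$. The $m$ fresh pulls therefore contribute $\kappa$ in expectation. By independence, the further pulls contribute $\mathbb E(H_j-N+P_j)_+$, which is exactly the expected loss. The total length is at most $N+m+N\le4N$. ∎

### 3.4 Proof of Proposition 5

Let $\Phi(\nu)=\Psi(\nu)+\kappa\sum_j\nu_j$ and $x_j(\nu)=y_j(\nu)+\kappa$. Inequality (2) also holds for $(\Phi,x)$.

For a map $\phi:[K]\to[K]$, not necessarily injective, write $\mu_\phi=(\mu_{\phi(j)})_j$. Choose $\phi$ to maximize $\mathbb E\,\Phi(\mu_\phi)$. Run Lemma 7, pulling arm $\phi(j)$ whenever slot $j$ is requested. The length and size bounds follow from that lemma.

*Obedience.* Let $\phi'$ agree with $\phi$ except that $\phi'(j)=i$. By maximality and (2),
$$0\ge\mathbb E\,\Phi(\mu_{\phi'})-\mathbb E\,\Phi(\mu_\phi)\ge\mathbb E\big[x_j(\mu_\phi)(\mu_i-\mu_{\phi(j)})\big].$$
Summing over the slots assigned to any given arm proves obedience.

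*Cost.* We have $K\kappa\le2K\sqrt n$. Comparing $\phi$ with the identity and using (3) gives $\mathbb E\,\Psi(\mu_\phi)\ge N\,\mathbb E\mu^*-CK\sqrt n$. Applying (4) with $\nu=\mu_\phi$ and $\theta=\mu^*$ yields
$$\mathbb E\sum_jy_j(\mu_\phi)(\mu^*-\mu_{\phi(j)})+\mathbb E(N-|B|)_+\le CK\sqrt n.\tag{6}$$
The cost exceeds the first term by at most $K\kappa$.

*Error.* Draw $s$ uniformly from $[N]$. Guess the arm of the truncated run's $s$-th pull, or any arm if there is no such pull. The error is at most $1/N$ times the left side of (6). ∎

## 4. Proof of Theorem 1

Run the start. Then, for $n=n_0,2n_0,4n_0,\dots$, apply Lemma 4 to the routine of Proposition 5 with $L_n=\lceil\log_2(Kn/\rho)\rceil$. Every round is BIC.

Epoch $n$ lasts between $8KnL_n$ and $12KnL_n$ rounds, and has $D\eta\le4\log(3K)$. It begins with $g\le C/\sqrt n$. For $n>n_0$ this holds because the planner has the previous routine's guess, and for $n=n_0$ it holds because $g\le1$. Thus epoch $n$ has regret at most $CK\sqrt n\,L_n$.

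Suppose round $T$ lies in epoch $n>n_0$. The previous epoch is complete, so $T\ge2KnL_n$. In particular $L_n\le C\log(T/\rho)$. Summing the geometric series,
$$R(T)-T_0\le CK\sqrt n\,L_n\le C\sqrt{KTL_n}\le C\sqrt{KT\log(T/\rho)}.$$
For earlier $T\ge K$, we have $R(T)-T_0\le\min\{T,12Kn_0L_{n_0}\}$, which obeys the same bound.

For the last assertion, use the $(\tau,1/\tau)$-start if $\tau\le T$, and $R(T)\le T$ otherwise. ∎

## 5. Proof of Theorem 2

### Part (a)

There are $k=K-2$ *challenger* arms and two further arms $a,b$. Set
$$\ell=\tfrac16\log(T/K),\qquad\varepsilon=\sqrt{\frac{k\ell}{32T}},\qquad\lambda=\frac{32\varepsilon^2}k=\frac\ell T.$$
Then $\varepsilon\le\sqrt{\ell/32}\;e^{-3\ell}\le1/8$. The prior has the following states.

| State | Probability | $\mu_a$ | $\mu_b$ | Mean of challenger $i$ |
|---|---|---|---|---|
| $*$ | $1/2$ | $1$ | $1/2-\varepsilon$ | $1/2-\varepsilon/(2k)$ |
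| $0$ | $3/8$ | $0$ | $1/2+\varepsilon$ | $1/2$ |
| $j\in[k]$ | $1/(8k)$ | $0$ | $1/2+\varepsilon$ | $1/2+2\varepsilon\mathbf 1\{i=j\}$ |

Every prior mean is $1/2$, so round robin is BIC and $\tau(\mathcal P)=K$.

Fix a BIC algorithm, and write $P_s$ for its law in state $s$. Let $u_t$ and $q_t$ be the probabilities that $A_t$ is a challenger under $P_*$ and $P_0$, respectively. Put
$$S_t=\sum_{s\le t}q_s,\qquad h_t=\frac1k\sum_jP_j(A_t=j).$$
Sum the constraints (1) of all challengers against arm $b$. Discarding nonpositive terms gives
$$3q_t\le4u_t+h_t.\tag{7}$$

For any laws $P,P'$ and any event $E$,
$$\big(\sqrt{P'(E)}-\sqrt{P(E)}\big)^2\le\int\big(\sqrt{dP'}-\sqrt{dP}\big)^2\le\mathrm{KL}(P\|P').$$
Hence $P'(E)\le2P(E)+2\,\mathrm{KL}(P\|P')$.

States $0$ and $j$ differ only at challenger $j$, where the divergence per pull is $-\frac12\log(1-16\varepsilon^2)\le16\varepsilon^2$. By the chain rule,
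$$P_j(A_t=j)\le2P_0(A_t=j)+32\varepsilon^2\sum_{s<t}P_0(A_s=j).$$
Averaging over $j$ gives
$$h_t\le2q_t+\lambda S_{t-1}.\tag{8}$$

Together, (7) and (8) imply $q_t\le4u_t+\lambda S_{t-1}$. Therefore $S_T\le4e^\ell\sum_{t\le T}u_t$. State $*$ alone gives $R(T)\ge\frac14\sum_{t\le T}u_t$. Summing (8), we obtain
$$\sum_{t\le T}h_t\le(2+\ell)S_T\le16(2+\ell)e^\ell R(T).$$
On the other hand, states $1,\dots,k$ give $R(T)\ge\frac\varepsilon8\big(T-\sum_th_t\big)$.

If $R(T)<\varepsilon T/16$, these two inequalities imply
$$\frac12<(2+\ell)e^\ell\varepsilon\le(2+\ell)\sqrt{\ell/32}\;e^{-2\ell}\le\frac2{\sqrt{32}},$$
which is false. Thus $R(T)\ge\varepsilon T/16\ge\sqrt{kT\log(T/K)}/250$. ∎

### Part (b)

Arms $2,\dots,K$ share a common mean $y$. The pair $(\mu_1,y)$ equals $(\frac12,0)$, $(\frac12,1)$ or $(0,1)$, with probabilities proportional to $3$, $1$ and $2^{-n}$. Let $W=4+2^{-n}\le5$.

*Regret.* For any string $w$ of $t<n$ rewards from arm 1,
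$$\mathbb E[(y-\mu_1)\mathbf 1_w]\le(2^{-n}-2^{-t})/W<0.$$
By induction, every BIC algorithm pulls arm 1 in each of the first $n$ rounds. Each such round costs at least $1/(2W)\ge1/10$.

*Sample complexity.* First use only arms 1 and 2. Constraints against the other arms duplicate those against arm 2. Pull arm 1 for $n+1$ rounds, and let $E$ be the event that all rewards are zero. Then $\mathbb E[(y-\mu_1)\mathbf 1_E]\ge2^{-n}/10$.

Put $\rho=2^{-n}/20$, $p_2=\rho+\frac12\mathbf 1_E$ and $p_1=1-p_2$. Then $\mathbb E[p_2(y-\mu_1)]\ge0$. Since $\mathbb E\mu_1>\mathbb Ey$, the constraint for $p_1$ follows. This is an $(n+1,\rho)$-start for the two arms.

The routine "pull arm 2, and if the reward is 1, pull it twice more" is obedient. Lemma 4 with $L=n+5$ therefore reveals $y$ within $O(n)$ rounds.

Now spend three rounds on each arm $j\ge2$. If $y=1$, recommend $j$ in all three. If $y=0$, recommend $j$ in one uniformly chosen round and arm 1 in the others. In each round, the margin of $j$ against arm 1 is $2^{-n}/W$, and arm 1 is recommended only when it is optimal. Thus these rounds are BIC, and $\tau(\mathcal P)\le C(n+K)$. ∎

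## 6. Proof of Theorem 3

Order the arms so that their prior means are nonincreasing. The density bound places every prior mean in $[\frac1{2M},1-\frac1{2M}]$.

**A start.** Let $\alpha=1/(8M)$. After $n$ zero rewards, an arm's posterior mean is at most
$$\alpha+\frac{(1-\alpha)^n}{(\alpha/2)^M(1-\alpha/2)^n}\le\alpha+(2/\alpha)^Me^{-n\alpha/2}.$$
Choose $n=O(M^2\log M)$ so that this is at most $1/(4M)$.

Run $K$ blocks of $n$ rounds. Throughout each block, pull the arm that was greedy at its beginning, breaking ties toward the smallest index. This is BIC.

If the first $j-1$ blocks yield only zeros, then blocks $1,\dots,j$ use arms $1,\dots,j$. By Jensen's inequality, this event has probability at least $(2M)^{-Kn}$. On it, arm $j$ has posterior advantage at least $1/(4M)$ over every $i<j$.

Hence the frequency vector $p'$ is obedient, and
$$\mathbb E[p'_j(\mu_j-\mu_i)]\ge\gamma:=\frac{(2M)^{-Kn}}{4MK}\qquad(i<j).$$
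Set $p_j=(1-\gamma)p'_j+\gamma/K$. For $i<j$, its margin is at least $(1-\gamma)\gamma-\gamma/K\ge0$. For $i>j$, both terms have nonnegative margin. We have a start with $\rho=\gamma/K$, for which $T_0$ and $\log(1/\rho)$ are at most $CKM^3$.

**A routine.** Fix $N\ge K$ and a nonempty set $S$ of arms. For $j\in S$ and $s\le N$, give item $(j,s)$ the value
$$\min_{1\le r<s}\Big(\hat\mu_{j,r}+\sqrt{2(\log N)/r}\Big).$$
Here $\hat\mu_{j,r}$ is the mean of the first $r$ rewards of arm $j$, and the empty minimum is $+\infty$. For $N$ steps, pull the arm with the largest next item, breaking ties by index. Guess the arm of a uniformly random step.

This selects the $N$ largest items. Under the monotone coupling of Bernoulli rewards, raising $\mu_j$ can only raise the items of arm $j$. So its expected pull count $x_j(\mu)$ is nondecreasing in $\mu_j$.

Let $\Delta_j=\max_{i\in S}\mu_i-\mu_j$. Except with probability $2K/N^3$, every $\hat\mu_{j,r}$ is within its bonus of $\mu_j$. In that case, an arm with $\Delta_j>0$ is pulled at most $1+8(\log N)/\Delta_j^2$ times. By independence, $\Delta_j$ has density at most $M$ on $(0,1]$.

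Write $V$ for the routine's expected total reward, and put $F(S)=\mathbb E\max_{i\in S}\mu_i$. Then
$$NF(S)-V\le1+K+KM\int_0^1\min\Big\{Nz,\frac{8\log N}z\Big\}dz\le\Gamma:=C_1KM\log^2N\tag{9}$$
for an absolute constant $C_1$. Choose $S$ to maximize
$$NF(S)-\Gamma\sum_{j\in S}j.$$

To check obedience, take $j\in S$ and $i\ne j$.

- *Case $i\in S$ or $i<j$.* The set $S'=(S\setminus\{j\})\cup\{i\}$ has a smaller index sum, so $NF(S')\le NF(S)-\Gamma\le V$. Replacing every pull of $j$ by $i$ in the transcript gives a sequence of arms in $S'$. Thus $V-\mathbb E[x_j(\mu_j-\mu_i)]\le NF(S')$, and so $\mathbb E[x_j(\mu_j-\mu_i)]\ge0$.
- *Case $i\notin S$ and $i>j$.* Now $x_j$ is independent of $\mu_i$. Monotonicity and Chebyshev's association inequality give $\mathbb E[x_j\mu_j]\ge\mathbb Ex_j\,\mathbb E\mu_j\ge\mathbb E[x_j\mu_i]$.

Comparing $S$ with $[K]$ and using (9), the routine has cost at most $K^2\Gamma$ and error at most $K^2\Gamma/N$. It has size $KN$.

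**The algorithm.** After the start, apply Lemma 4 for $N=K,2K,4K,\dots$, with $L=\lceil\log_2(KN/\rho)\rceil$. Each epoch lasts $N(K+2L)$ rounds and begins with $g\le2K^2\Gamma/N$. Its regret is therefore at most $CK^2\Gamma(K+L)$.

By time $T\ge K$, only $O(\log T)$ epochs have begun, and all have $N\le T$. Thus
$$R(T)\le CK^3M(\log^3T)(KM^3+\log T)\le C(KM\log T)^4.$$
The final bound is trivial for $2\le T<K$.

Adding a missing arm $j$ to $S$ increases $F$ by at least
$$\tfrac13\Pr\big[\mu_j\ge\tfrac23,\ \mu_i\le\tfrac13\text{ for all }i\ne j\big]\ge3^{-MK-1}.$$
So $S=[K]$ once $N>3^{MK+1}K\Gamma$. In the first such epoch every arm is pulled, either during seeding or during the fresh run. That epoch ends at a deterministic time $T^*\le e^{CKM}$. Hence $R(T^*)\le C(KM)^8$.

**The two families.** Both are log-concave, and a log-concave density of variance at least $\sigma^2$ is bounded by $1/\sigma$ [14, Lemma 5.5].

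A Beta$(a,b)$ variable has variance at most $1/(4(a+b))$. It is stochastically dominated by Beta$(a,1)$, so it gives $[0,x]$ mass at least $x^a$. The other endpoint is symmetric.

A Gaussian of variance $s^2$ conditioned on $[0,1]$ has variance at most $s^2$, so $s\ge\sigma$. If its centre lies in $[0,1]$, its density there is at least $e^{-1/(2s^2)}$. Each endpoint interval of length $x\le1/2$ therefore has mass at least $x^{1+1/s^2}$.

In both cases $M=O(\sigma^{-2})$ suffices. ∎
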